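# Both torsion vectors from a single geometric multiplier in Poincaré gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric multipliers switch off irreducible parts of the field strengths in Poincaré gauge theory. They are known to permit one consistent torsion vector, while the two vectors together are thought to bring a ghost. We show that a single multiplier, acting on the tensor part of the torsion, allows massive $1^+$, $1^-$ and $0^+$ particles to propagate with the graviton. The linear spectrum has no ghosts or tachyons, and a complete Hamiltonian analysis near the vacuum gives nine degrees of freedom both before and after linearisation. One further condition removes the scalar and leaves eight. We then treat every parity-even quadratic theory with an Einstein–Hilbert term, nondegenerate torsion masses and any choice of torsion multipliers. Each theory with a healthy linear spectrum either lies in one of three explicit classes, in which the linear count is exact, or has a primary constraint matrix whose rank jumps away from the vacuum. The nine-mode theory has the largest spectrum to survive.

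## I. Introduction

Poincaré gauge theory (PGT) has an independent tetrad $b^i$ and Lorentz connection $A^{ij}$, with field strengths $\mathcal T^i=db^i+A^i{}_j\wedge b^j$ and $\mathcal R^{ij}=dA^{ij}+A^i{}_k\wedge A^{kj}$. Terms quadratic in these can propagate massive particles of spin-parity $0^\pm$, $1^\pm$ and $2^\pm$ [1]. Yo and Nester found that the scalars survive a nonlinear Hamiltonian analysis [2]. In their higher-spin examples, brackets between primary constraints vanish in the vacuum but not nearby, so that linearisation misrepresents the constraint structure [3].

Barker [4] proposed to control this strong coupling problem with *geometric multipliers*. With multipliers for the torsion, his Lagrangian reads, in our conventions,

$$
L=\tfrac12\alpha_0\mathcal R+\sum_{I=1}^6\alpha_I\big(\mathcal R^{(I)}\big)^2-\sum_{M=1}^3\big(\beta_M\mathcal T^{(M)}+\bar\beta_M\lambda\big)\cdot\mathcal T^{(M)} .\tag{1}
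$$

The label $I$ runs over the Weyl, pair-commutator, pseudoscalar, traceless symmetric Ricci, antisymmetric Ricci and scalar parts of the curvature. The label $M$ runs over the tensor, trace and axial parts of the torsion. A nonzero $\bar\beta_M$ switches off $\mathcal T^{(M)}$.

The main example of [4] has eight degrees of freedom (d.o.f.) both linearly and nonlinearly, subject to assumptions about uncomputed brackets. It was not expected to be unitary. Barker and Zell [5] later obtained Einstein–Proca theory, with five d.o.f., by switching off the tensor part and one of the two vectors. When both vectors are kept in their model, one is a ghost. They left open whether other consistent theories exist.

More general curvature terms can give both vectors the right kinetic sign. These terms also couple the axial vector to the curvature and to derivatives of the trace vector, and they were rejected for that reason in [6,7]. The remedies proposed so far go outside (1), by adding explicit Maxwell terms [6,8] or cubic invariants [7].

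In this paper we show that the rejected couplings need not activate any mode, and we determine which theories of the form (1) avoid the problem. Several ingredients are borrowed. The torsion trace acts as a Weyl vector [8,9], which can absorb the gradient of a conformal factor [10]. A vector can couple consistently to the Einstein tensor [11], and field-dependent changes of metric can conceal constraints [12]. The rank test that we use is due to Yo and Nester [3].

Section II states the results and reduces the action. Section III counts the nonlinear d.o.f., and Section IV treats the remaining theories. Section V concludes. We set the Planck mass to one and use the signature $(-,+,+,+)$, opposite to [4]. The symbols $\nabla$, $R_{\mu\nu}$ and $G_{\mu\nu}$ refer to the Levi-Civita connection, and $\cong$ means equality of actions up to boundary terms. No matter is included.

## II. The Lagrangian picture

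### A. A toy model

The mechanism can be seen in

$$
L_{\rm TM}=\tfrac12\beta\dot\Phi^2-\frac{(\Phi-x^2)^2}{2\alpha}+\tfrac12x^2 .\tag{2}
$$

Here $x$ imitates the time component of the axial vector, and $\Phi$ the coefficient of the Ricci scalar. In the limit $\alpha\to0$ we have $\Phi=x^2$. The kinetic term $2\beta x^2\dot x^2$ then describes a mode which disappears on linearisation.

There are two ways to avoid this. For $\alpha\neq0$, the variable $x$ is auxiliary at every order. For $\beta=0$, there is no kinetic term for $x$ to inherit. In PGT the corresponding parameters are $\alpha_6$ and $\beta_2$.

### B. Formalism and results

Write the connection as its Levi-Civita part plus the contorsion

$$
\mathcal K_{ijk}=t_{ijk}+\eta_{ik}v_j-\eta_{jk}v_i+\epsilon_{ijkl}a^l ,\tag{3}
$$

where $t$, $v$ and $a$ correspond to $M=1,2,3$. Define

$$
\mu_1=\alpha_0-4\beta_1,\qquad \mu_2=\alpha_0+2\beta_2,\qquad \mu_3=\alpha_0+8\beta_3 .\tag{4}
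$$

We assume throughout that $\alpha_0>0$, and that $\mu_M\ne0$ whenever $\bar\beta_M=0$. Set $u_0=1/\alpha_0$. Set $u_M=1/\mu_M$ if $\bar\beta_M=0$, and $u_M=0$ otherwise. Each spin-parity sector $X$ is then described by two numbers:

| $X$ | $k_X$ | $w_X$ |
|---|---|---|
| $0^+$ | $\alpha_4+\alpha_6$ | $(u_0-u_2)/2$ |
| $1^+$ | $\alpha_2+\alpha_5$ | $(u_1-u_3)/3$ |
| $2^+$ | $\alpha_1+\alpha_4$ | $u_1-u_0$ |
| $0^-$ | $-(\alpha_2+\alpha_3)$ | $u_3/2$ |
| $1^-$ | $-(\alpha_4+\alpha_5)$ | $(u_2-u_1)/3$ |
| $2^-$ | $-(\alpha_1+\alpha_2)$ | $-u_1$ |

Appendix A extends the spectrum of [1] to include the multipliers. The only massless particle is the graviton. Sector $X$ propagates when $k_Xw_X\neq0$, with $m_X^2=1/(4k_Xw_X)$, and its energy has the sign of $k_X$. We call a theory *admissible* if it has no ghost or tachyon, that is, if

$$
k_Xw_X\neq0\quad\Longrightarrow\quad k_X>0,\ \ w_X>0 .\tag{5}
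$$

In particular, if either of $k_X$, $w_X$ is negative, the other vanishes. The example of [4] has $u_1=u_0$, $u_2=0$ and $k_{1^-}=-k_{1^+}\ne0$, so it does contain a ghost.

The table gives two identities,

$$
k_{1^+}+k_{1^-}+k_{2^+}+k_{2^-}=0,\qquad w_{2^+}+w_{2^-}=-u_0<0 .\tag{6}
$$

The Gauss–Bonnet term shifts the $\alpha_I$ by a multiple of $(1,-1,1,-1,1,1)$ without changing the dynamics. When some $k_X$ vanishes, we may therefore set both of its couplings to zero.

We distinguish three classes of admissible theories.

- **Class A:** $k_{1^\pm}=k_{2^\pm}=0$.
- **Class B:** $\bar\beta_1\neq0$, and either $\bar\beta_3\neq0$ or $k_{2^-}=0$.
- **Class C:** $\bar\beta_1\ne0$, $\bar\beta_3=0$, $k_{2^-}\neq0$, and $k_X=0$ implies $w_X=0$ for each of $X=0^+,1^+,1^-$.

Class A contains the scalar theories of [2,6], and class B contains the theories of [5]. Class C is new.

**Result 1.** *Near the torsion-free Minkowski vacuum, every theory in classes A–C has exactly the d.o.f. of its linearisation.*

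**Result 2.** *In every other admissible theory, the matrix of brackets between primary constraints has higher rank than in the vacuum at points arbitrarily close to the vacuum. These points satisfy the primary constraints and all ten Poincaré constraints.*

The main example in class C has the single multiplier $\bar\beta_1\neq0$, and

$$
\begin{gathered}
\alpha_1=\alpha_4=0,\qquad \alpha_3=-\alpha_2,\qquad \alpha_2>-\alpha_5>0,\\
\alpha_6>0,\qquad\beta_2>0,\qquad \mu_3<0 .
\end{gathered}\tag{7}
$$

It has nine d.o.f., and its masses are

$$
m_{1^+}^2=\frac{-3\mu_3}{4(\alpha_2+\alpha_5)},\qquad m_{1^-}^2=\frac{3\mu_2}{-4\alpha_5},\qquad m_{0^+}^2=\frac{\alpha_0\mu_2}{4\alpha_6\beta_2}.\tag{8}
$$

Taking instead $\beta_2=0$, with any $\alpha_6$, removes the scalar and keeps the theory in class C. This gives eight d.o.f., as in [4], but with both vectors healthy.

Up to the Gauss–Bonnet term, (7) is the only admissible family containing $0^+$, $1^+$ and $1^-$. Indeed, these particles require $u_0>u_2>u_1>u_3$. Then $w_{2^+}<0$, so $k_{2^+}=0$. By (6), $k_{2^-}<0$, which forces $u_1=0$. Finally $u_3<0$ gives $k_{0^-}=0$. Thus the multiplier is necessary, and (7) contains no tuning beyond that required by the linear spectrum.

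### C. The reduced action

In the variables $(b,\mathcal K)$ the multiplier terms are algebraic. Each multiplier sets one part of $\mathcal K$ to zero, and the field equation of that part determines the multiplier. We may therefore substitute the constraints into the action.

If $\bar\beta_1\neq0$, then $t=0$ and $w_{2^+}<0$. Hence $k_{2^+}=0$, and we take $\alpha_1=\alpha_4=0$.

The same reduction holds in class A without the multiplier. There we may keep only $\alpha_3$ and $\alpha_6$, and write both squares linearly in the curvature by using auxiliary scalars. The tensor $t$ then occurs only in an algebraic quadratic form, which equals $\mu_1t^2/4$ in the vacuum. Its equation gives $t=0$ nearby.

Define $F=dv$, $H=da$, $Y=\nabla\!\cdot a+2v\cdot a$, and

$$
\begin{aligned}
\hat R&=R-6\nabla\!\cdot v-6v^2,\\
\hat G_{\mu\nu}&=G_{\mu\nu}-2\nabla_{(\mu}v_{\nu)}+2v_\mu v_\nu+g_{\mu\nu}(2\nabla\!\cdot v+v^2).
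\end{aligned}\tag{9}
$$

These are the scalar curvature and the symmetric Einstein tensor of the connection with $t=a=0$. Appendix B gives $\mathcal R=\hat R+6a^2$ and the exact Lagrangian

$$
\begin{aligned}
L\cong{}&\tfrac12\alpha_0\mathcal R+\tfrac16\alpha_6\mathcal R^2-6\beta_2v^2+24\beta_3a^2-2k_{1^-}F^2-2k_{1^+}H^2\\
&+6k_{0^-}Y^2+8\alpha_2\hat G^{\mu\nu}a_\mu a_\nu+4\alpha_2\hat R\,a^2 ,
\end{aligned}\tag{10}
$$

where $F^2=F_{\mu\nu}F^{\mu\nu}$. Expansions of this kind appear in [6,7]. For $\alpha_6=k_{0^-}=0$, (10) agrees with Eq. (25) of [7] at $c_2=2c_1$, up to normalisations.

Since $\alpha_2=k_{1^+}+k_{1^-}$, two healthy vectors make the last two terms unavoidable. On its own, a coupling $Ra^2$ activates an extra mode [13]. We now remove it by a change of variables.

Replace $\alpha_6\mathcal R^2/6$ by $\rho\mathcal R/2-3\rho^2/(8\alpha_6)$, with $\rho$ auxiliary. If $\alpha_6=0$, set $\rho=0$ and omit the $\rho^2$ term. Define

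$$
\alpha_0e^{2\sigma}=\alpha_0+\rho+8\alpha_2a^2,\qquad \tilde g_{\mu\nu}=e^{2\sigma}g_{\mu\nu},\qquad \tilde v_\mu=v_\mu-\partial_\mu\sigma ,\tag{11}
$$

with $a_\mu$ unchanged. This rescales the tetrad at fixed connection. It therefore preserves $\hat G_{\mu\nu}$, $F_{\mu\nu}$, $H_{\mu\nu}$ and $\sqrt{-g}\,Y^2$, and multiplies $\hat R$ by $e^{-2\sigma}$. Dropping tildes, we obtain

$$
\begin{aligned}
L\cong{}&\tfrac12\alpha_0R-3\alpha_0v^2-6\beta_2e^{-2\sigma}(v+\partial\sigma)^2-2k_{1^-}F^2-2k_{1^+}H^2\\
&+6k_{0^-}Y^2+8\alpha_2\hat G^{\mu\nu}a_\mu a_\nu-U ,
\end{aligned}\tag{12}
$$

where

$$
U=\frac{3e^{-4\sigma}\rho^2}{8\alpha_6}-3e^{-2\sigma}(\mu_3+\rho)a^2,\qquad \rho=(\alpha_0-8\alpha_2a^2)e^{2\sigma}-\alpha_0 .\tag{13}
$$

If $\alpha_6\neq0$, then $\sigma$ replaces $\rho$ as an independent field. If $\alpha_6=0$, the condition $\rho=0$ fixes $\sigma$ as a function of $a^2$. In both cases (11) can be inverted near the vacuum without solving a differential equation. The other multipliers, when present, impose $v=-\partial\sigma$ (for $\bar\beta_2$) or $a=0$ (for $\bar\beta_3$).

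The condition $w_{0^+}=0$ means $\beta_2=\bar\beta_2=0$. In that case no derivative of $\sigma$ occurs in (12).

## III. The Hamiltonian picture

We now prove Result 1.

### A. Theories without a vector particle

In class C we have $w_{1^+}\ne0$, so the $1^+$ particle always propagates. In classes A and B, if no vector propagates, the $F^2$, $H^2$ and $\hat G$ terms all vanish.

If the $Y^2$ term is present, write it as $\theta Y-\theta^2/(24k_{0^-})$ and integrate by parts. The surviving vectors then occur algebraically and quadratically, with nonzero vacuum coefficients $-3\mu_2$ and $3\mu_3$. Eliminating them leaves Einstein gravity minimally coupled to at most two scalars. Their kinetic terms in the vacuum are

$$
-6\alpha_0^2w_{0^+}(\partial\sigma)^2-\tfrac16w_{0^-}(\partial\theta)^2 .
$$

The field $\theta$ is present exactly when $k_{0^-}w_{0^-}\ne0$. The field $\sigma$ vanishes if $k_{0^+}=0$. If $k_{0^+}\neq0=w_{0^+}$, it is auxiliary at all orders, and can be eliminated because $\partial_\sigma^2U=3\alpha_0^2/\alpha_6\neq0$ in the vacuum. The scalars that remain have a nondegenerate kinetic matrix nearby, so the linear count is exact.

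### B. Theories with a vector particle

The remaining theories have three properties.

1. *Every vector that is not switched off has a Maxwell term with $k_X>0$.* In class C this follows from the definition. In class B with $a=0$, the propagating vector must be $v$. In class B with $a$ present, $k_{1^+}=-k_{1^-}\ne0$ and $w_{1^+}\neq0$. Then (5) gives $k_{1^+}>0$ and $w_{1^-}=0$, so the trace vector is switched off.

2. *The $Y^2$ term is absent.* If $a$ is present, then $w_{1^+}>0$. Hence $w_{0^-}<0$ and $k_{0^-}=0$.

3. *Either $k_{0^+}w_{0^+}\neq0$, or $\sigma$ can be eliminated, leaving only a potential for $a^2$.* If $w_{0^+}=0$, then $\sigma$ occurs only in $U$, and is fixed by $\partial_\sigma U=0$ or by $\rho=0$. The case $k_{0^+}=0\neq w_{0^+}$ arises only in class B, where $\alpha_2a^2=0$ and so $\sigma=0$.

It remains to control $\hat G^{\mu\nu}a_\mu a_\nu$. With several vectors, a degenerate velocity Hessian does not by itself guarantee the secondary constraints [14]. We therefore need the exact $3+1$ form of this term.

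Let $N$, $N^\alpha$ and $h_{\alpha\beta}$ be the lapse, shift and spatial metric, with unit normal $n^\mu$ and spatial derivative $D_\alpha$. Write $\partial_n=N^{-1}(\partial_t-\mathcal L_{\vec N})$ and

$$
\begin{gathered}
K_{\alpha\beta}=\tfrac12\partial_nh_{\alpha\beta},\qquad \Pi_{\alpha\beta}=K_{\alpha\beta}-Kh_{\alpha\beta},\qquad a_\perp=n^\mu a_\mu,\\
|a|^2=a_\alpha a^\alpha,\qquad H_{\perp\alpha}=\partial_na_\alpha-N^{-1}D_\alpha(Na_\perp),
\end{gathered}
$$

and similarly for $v$ and $F$. By (9),

$$
\hat G^{\mu\nu}a_\mu a_\nu=G^{\mu\nu}a_\mu a_\nu-2W+2(v\cdot a)^2+v^2a^2,\qquad W=(a^\mu a^\nu-a^2g^{\mu\nu})\nabla_\mu v_\nu .
$$

Appendix C proves that, under $\int N\sqrt h$,

$$
\begin{aligned}
G^{\mu\nu}a_\mu a_\nu\cong{}&-\tfrac12(a_\perp^2+|a|^2)\Pi^{\alpha\beta}K_{\alpha\beta}+2\Pi^{\alpha\gamma}K_\gamma{}^\beta a_\alpha a_\beta\\
&-2\Pi^{\alpha\beta}(a_\alpha H_{\perp\beta}-a_\perp D_\alpha a_\beta)+\tfrac12a_\perp^2\,{}^{(3)}\!R\\
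&+{}^{(3)}G^{\alpha\beta}a_\alpha a_\beta-D_\alpha D_\beta(a^\alpha a^\beta-h^{\alpha\beta}|a|^2),
\end{aligned}\tag{14}
$$

$$
\begin{aligned}
W\cong{}&-a^\alpha(2v_\perp H_{\perp\alpha}+a_\perp F_{\perp\alpha})+v_\perp(K^{\alpha\beta}a_\alpha a_\beta-a_\perp^2K)+2a_\perp K^{\alpha\beta}a_\alpha v_\beta\\
&+2a_\perp v_\perp D_\alpha a^\alpha+(a^\alpha a^\beta-a^2h^{\alpha\beta})D_\alpha v_\beta+D_\alpha(|a|^2v^\alpha).
\end{aligned}\tag{15}
$$

Outside the electric fields $H_{\perp\alpha}$ and $F_{\perp\alpha}$, these expressions contain no derivative of $a_\perp$, $v_\perp$ or $N$, in either time or space.

### C. The super-Hamiltonian

Let $q=(h_{\alpha\beta},a_\alpha,v_\alpha,\sigma)$ and $\nu=(2K_{\alpha\beta},H_{\perp\alpha},F_{\perp\alpha},\partial_n\sigma)$, omitting any absent fields. By (14) and (15), the action is

$$
S=\int dt\,d^3x\,N\sqrt h\;\ell(\nu,a_\perp,v_\perp;q).\tag{16}
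$$

The function $\ell$ contains spatial derivatives of $q$. It is algebraic in $a_\perp$ and $v_\perp$, and a polynomial of degree two in $\nu$. This remains true when $v=-\partial\sigma$, since then $F=0$ and $v_\perp=-\partial_n\sigma$ is one of the velocities.

In the vacuum, $\partial^2\ell/\partial\nu^2$ is the direct sum of the DeWitt form, the Maxwell forms and, if $\sigma$ propagates, one scalar entry. That entry is $12\beta_2\neq0$ if $v$ is independent, and $6\alpha_0$ otherwise. The Hessian is therefore invertible near the vacuum.

Let $\ell^*$ be the Legendre transform of $\ell$ with respect to $\nu$, with momenta $p=\sqrt h\,\partial\ell/\partial\nu$. The canonical Hamiltonian is $\int(N\mathcal H_\perp+N^\alpha\mathcal H_\alpha)$. Here $\mathcal H_\alpha$ generates spatial diffeomorphisms of $(q,p)$, and

$$
\mathcal H_\perp=\sqrt h\,\ell^*-a_\perp\partial_\alpha p_a^\alpha-v_\perp\partial_\alpha p_v^\alpha .\tag{17}
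$$

Neither function depends on the lapse or shift.

### D. Consistency of the constraints

Let $x^r$ denote those of $a_\perp$, $v_\perp$ which are independent fields. Their momenta are primary constraints $p_r\approx0$, and these commute exactly. Their preservation gives secondary constraints $\chi_r$, with

$$
\chi_r=\frac{\partial\mathcal H_\perp}{\partial x^r}\approx0,\qquad \{\chi_r,p_s\}=\frac{\partial^2\mathcal H_\perp}{\partial x^r\partial x^s}\,\delta^3 .\tag{18}
$$

No gradient of the delta function occurs, because (17) is algebraic in $x^r$.

In the vacuum the matrix in (18) is diagonal. Its $a_\perp$ entry is $6\mu_3$. Its $v_\perp$ entry is $-6\alpha_0$ if $\sigma$ propagates, and $-6\mu_2$ otherwise. All of these are nonzero. The matrix thus stays invertible when the canonical data, and the finitely many spatial derivatives on which it depends, are close to their vacuum values.

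It follows that $(p_r,\chi_r)$ are second class, and that preservation of $\chi_r$ determines the Hamiltonian multipliers of $p_r$. The implicit function theorem solves $\chi_r=0$ pointwise for $x^r$. The remaining variables $(q,p)$ keep their canonical brackets.

The vanishing momenta of the lapse and shift give $\mathcal H_\perp\approx\mathcal H_\alpha\approx0$. Suppose that the evolution equations and $\chi_r=0$ hold. The only components of the metric Euler–Lagrange expression $E_{\mu\nu}$ that can then be nonzero are proportional to $\mathcal H_\perp$ and $\mathcal H_\alpha$. General covariance of (12) gives $\nabla^\mu E_{\mu\nu}=0$, which is a homogeneous linear evolution system for these four functions. They are therefore preserved for arbitrary lapse and shift. Hence they are first class, and the algorithm terminates.

The metric contributes two d.o.f., each surviving vector three, and a propagating $\sigma$ one. This is the linear count, and Result 1 is proved. For (7) there are nineteen fields, eight first-class constraints and four second-class constraints, so

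$$
\tfrac12(38-2\times8-4)=9 .\tag{19}
$$

As a check on the signs, the torsion part of the quadratic Hamiltonian of (7), after eliminating $a_\perp$ and $v_\perp$, is

$$
\begin{aligned}
&\frac{|p_a|^2}{16k_{1^+}}+2k_{1^+}H_{\alpha\beta}H^{\alpha\beta}+3|\mu_3||a|^2+\frac{(\partial\cdot p_a)^2}{12|\mu_3|}\\
+{}&\frac{|p_v|^2}{16k_{1^-}}+2k_{1^-}F_{\alpha\beta}F^{\alpha\beta}+3\alpha_0|v|^2+\frac{(\partial\cdot p_v+p_\sigma)^2}{12\alpha_0}\\
+{}&\frac{p_\sigma^2}{24\beta_2}+6\beta_2|v+\partial\sigma|^2+\frac{3\alpha_0^2}{2\alpha_6}\sigma^2 .
\end{aligned}\tag{20}
$$

Every term is non-negative, and the rest-frame frequencies reproduce (8).

## IV. The remaining theories

We now prove Result 2, returning to the original tetrad and connection.

### A. The primary constraints

It suffices to use spatially constant canonical data. Let $p,q,\ldots$ now label an orthonormal spatial triad, and define the $3\times3$ matrices

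$$
Z^+_{pq}=A_{\perp pq},\quad Z^-_{pq}=\tfrac12\epsilon_{prs}A_{rsq},\quad
P^+_{pq}=\pi_{\perp p}{}^\alpha b_{q\alpha},\quad P^-_{pq}=\tfrac12\epsilon_{prs}\pi_{rs}{}^\alpha b_{q\alpha}.
$$

Here $\pi_{ij}{}^\alpha$ is conjugate to $A^{ij}{}_\alpha$. Define $B^\pm$ like $P^\pm$, with $\pi_{ij}{}^\alpha$ replaced by $\frac12\epsilon^{\alpha\beta\gamma}\mathcal R_{ij\beta\gamma}$. For constant data,

$$
\begin{gathered}
B^+\propto Z^+\times Z^+-Z^-\times Z^-,\qquad B^-\propto Z^+\times Z^-,\\
(Z\times Z')_{pq}=\epsilon_{prs}\epsilon_{qtu}Z_{rt}Z'_{su}.
\end{gathered}\tag{21}
$$

A subscript $X$ selects the trace, antisymmetric or symmetric traceless part of the matrix with the appropriate parity. Thus $P_X$ generates shifts of $Z_X$. We write $\pi_X$ for the corresponding part of the tetrad momentum.

Apart from the momenta of $b^i{}_0$ and $A^{ij}{}_0$, which commute with all other primaries, the primary constraints are [3,4,15]

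$$
\begin{aligned}
k_X=0:&\quad\varphi_X=P_X-c_X(\alpha_I-\alpha_{I'})B_X-c_0\alpha_0\sqrt h\,\delta_{X,0^+},\\
w_X=0:&\quad\psi_X=\pi_X-c'_X\beta_1\sqrt h\,Z_X\quad\text{or}\quad\psi_X=Z_X .
\end{aligned}\tag{22}
$$

The couplings $\alpha_I$ and $\alpha_{I'}$ are those occurring in $k_X$. The numbers $c_X$ and $c_0$ are nonzero, and $c'_X=0$ for $X=0^+,2^+$. The first form of $\psi_X$ applies when no multiplier acts in sector $X$, and the second applies otherwise.

In (22), multiplier components that enter the definition of a momentum have been eliminated in second-class pairs. This leaves the other brackets unchanged. The remaining components multiply spatial torsion, and we count the constraints they impose as primary.

The momentum in $\psi_X$ generates a change of the tetrad. For $X=1^+$ or $2^+$ this is $\delta b_p=\Lambda_{pq}b_q$, with $\Lambda$ antisymmetric or symmetric traceless respectively. For $X=1^-$ it is a boost of $n^i$, whose parameter we write as an antisymmetric matrix $\Omega$. The definitions give

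$$
\delta P^\pm=P^\pm\Lambda^{\sf T}\quad(X=1^+,2^+),\qquad \delta P^\pm=\mp\Omega P^\mp\quad(X=1^-),\tag{23}
$$

and $B^\pm$ transforms in the same way.

By rotational and parity invariance, the only nonzero brackets in the vacuum are between $\varphi_X$ and $\psi_X$ with the same $X$. Call a constraint *unpaired* if its partner is absent. Unpaired constraints lie in the kernel of the vacuum matrix.

Consider a curve leaving the vacuum, with parameter $\varepsilon$, and take the Schur complement of a maximal invertible block of the vacuum matrix. Its entry between unpaired constraints $f$ and $g$ is $\{f,g\}+O(\varepsilon^2)$. *A nonzero first-order bracket between unpaired constraints therefore raises the rank.*

### B. Solving the Poincaré constraints

For constant data, the momentum constraints are combinations of the Lorentz constraints. The Lorentz constraints lie in the $1^\pm$ sectors, and can be solved for $\pi_X$ unless $\psi_X$ already fixes it. In that case their linearisation is the field equation of $\mathcal K_{ij0}$, which reads $Z_X=0$ (Appendix A), and we solve for $Z_X$ instead.

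These constraints and (22) therefore define a smooth surface $\Sigma$ near the vacuum. On $\Sigma$, the variable $P_X$ is free if $k_X\neq0$, and $Z_X$ is free if $w_X\ne0$.

On $\Sigma$, the Hamiltonian constraint starts at second order, with the energy $Q$ of the quadratic Lagrangian. Consider the torsion-free linear solutions with constant extrinsic curvature $y=\mathrm{diag}(y_1,y_2,y_3)$. They give tangent vectors $z_y$ with $\delta Z^+\propto y$ and $\delta Z^-=\delta P^\pm=0$, and

$$
Q(z_y)=\tfrac12\alpha_0\big[\operatorname{tr}y^2-(\operatorname{tr}y)^2\big].
$$

This form is nondegenerate and indefinite. For any tangent vector $z$, the equation $Q(z+z_y)=0$ therefore defines a hyperboloid or cone in $y$. It has regular points outside any given plane.

At such a point, apply the implicit function theorem to $\varepsilon^{-2}\mathcal H_\perp(\varepsilon(z+z_y))$ in coordinates on $\Sigma$. The result is a curve with tangent $z+z_y$ on which all these constraints hold exactly. We may thus excite any of the free variables used below.

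### C. Theories without the tensor multiplier

Let $\bar\beta_1=0$, and suppose that the theory is not in class A. By (6), some $X'\in\{2^+,2^-\}$ has $w_{X'}<0$. Then $k_{X'}=0$, and after a Gauss–Bonnet shift $\varphi_{X'}=P_{X'}$. This constraint is unpaired.

Also by (6), some sector $X$ of nonzero spin has $k_X<0$. Then $w_X=0$, and $\psi_X$ is unpaired. We have $X\ne X'$, and $X\neq2^-$ because $u_1\neq0$. The bracket $\{\psi_X,\varphi_{X'}\}$ is therefore the symmetric traceless part of (23).

The product of two nonzero antisymmetric $3\times3$ matrices has a nonzero symmetric traceless part. So does the product of an antisymmetric and a symmetric matrix, provided they do not commute. This settles three cases at first order:

| Case | $X'$ | $X$ | Free variable excited |
|---|---|---|---|
| (i) | $2^+$ | $1^+$ or $1^-$ | $P_X$ |
| (ii) | $2^-$ | $1^-$ | $P_{1^+}$ or $P_{2^+}$ |
| (iii) | $2^-$ | $1^+$ or $2^+$, with $k_{1^-}\neq0$ | $P_{1^-}$ |

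In case (ii), at least one of the two variables is free because $k_{1^+}+k_{2^+}=-k_{1^-}>0$.

The remaining case (iv) has $X'=2^-$, $X\in\{1^+,2^+\}$ and $k_{1^-}=0$. Here $\alpha_1=\alpha_2=0$ and $\alpha_4=-\alpha_5\neq0$. Thus $P_{2^+}$ is free, and $\varphi_{1^-}$ contains $B_{1^-}$ with a nonzero coefficient.

Carry out the construction of Section IV B within diagonal data with $P^-=0$. All vector constraints vanish identically on such data. Choose $z$ with $\delta Z^+=0$, $\delta Z^-=\mathrm{diag}(1,-1,0)$ and $\delta P^+=\mathrm{diag}(0,1,-1)$.

Diagonal data are invariant under half-turns about the three axes, so the bracket matrix splits into blocks. Consider the block containing the first component of each vector constraint and the $23$ component of each tensor constraint. By (21) and (23), in this block

$$
\{\psi_X,\varphi_{2^-}\}=0,\qquad
\{\psi_X,\varphi_{1^-}\}\propto B^-_{22}\pm B^-_{33}\propto\varepsilon^2\,[y_3\pm(y_2-y_1)]+O(\varepsilon^3),\tag{24}
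$$

with the upper sign for $X=1^+$. Choose $y$ so that the square bracket is nonzero. If $w_{1^-}\neq0$, the block vanishes in the vacuum, so its rank has increased.

If $w_{1^-}=0$, the block has rank at most two in the vacuum. We claim that $\{\psi_X,\psi_{1^-}\}\approx0$. For $X=2^+$ we have $\beta_1=0$, so both constraints are pure tetrad momenta. For $X=1^+$ we have $\mu_1=\mu_2=\mu_3$, so the torsion terms equal $2\beta_1(R-\mathcal R)$ up to a divergence. Dropping the divergence is a canonical transformation, after which the tetrad velocity occurs only through $\dot h_{\alpha\beta}$. Both constraints are then again pure momenta. The commutator of the two transformations in (23) is another boost, which proves the claim.

The Pfaffian of the submatrix for $(\psi_X,\psi_{1^-},\varphi_{1^-},\varphi_{2^-})$ is consequently, up to sign,

$$
\{\psi_X,\varphi_{1^-}\}\{\psi_{1^-},\varphi_{2^-}\}\propto(B^-_{22}\pm B^-_{33})(P^+_{22}-P^+_{33})\neq0 .\tag{25}
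$$

The block has rank at least four. The other blocks cannot fall below their vacuum ranks at nearby points, so the total rank increases.

### D. Theories with the tensor multiplier

Let $\bar\beta_1\neq0$, and suppose that the theory is in neither class B nor class C. Take $\alpha_1=\alpha_4=0$. Then $\alpha_2\neq0$ and $u_3\neq0$, so $Z_{1^+}$ and $Z_{0^-}$ are free. Moreover, some $X\in\{0^+,1^+,1^-\}$ has $k_X=0\neq w_X$, so that $\varphi_X$ is unpaired.

If $k_{1^+}=0$, both $\varphi_{1^+}$ and $\varphi_{2^+}=P_{2^+}$ are unpaired. The latter shifts $Z^+$ by a symmetric traceless matrix $\Lambda$. Writing $Z^+_{[pq]}=\epsilon_{pqr}\zeta_r$, we find from (21)

$$
\{\varphi_{2^+},\varphi_{1^+}\}\propto\alpha_2\,\Lambda\zeta .\tag{26}
$$

If $k_{1^+}\ne0$, then $u_3<0$ and $k_{0^-}=0$. The constraint $\varphi_{0^-}$ is unpaired, and contains a nonzero multiple of

$$
\alpha_2\big[\operatorname{tr}Z^+\operatorname{tr}Z^--\operatorname{tr}(Z^+Z^-)\big].
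$$

The constraint $\varphi_{1^-}$ shifts $Z^-$ by an antisymmetric matrix, and $\varphi_{0^+}$ shifts $Z^+$ by a multiple of the identity. According to which of them is unpaired, we use

$$
\{\varphi_{1^-},\varphi_{0^-}\}\propto\alpha_2\,\zeta\qquad\text{or}\qquad\{\varphi_{0^+},\varphi_{0^-}\}\propto\alpha_2\operatorname{tr}Z^- .\tag{27}
$$

Each of these brackets can be made nonzero at first order. This completes the proof of Result 2.

The same formulae give an independent check on the new theories. For (7), the primaries are $\varphi_{2^+}$, $\varphi_{0^-}$ and $\psi_{2^-}=Z_{2^-}$. Their only nontrivial bracket is $\{\varphi_{2^+},\varphi_{0^-}\}\propto Z_{2^-}$, which vanishes because of the multiplier.

Setting $\beta_2=0$ adds $\psi_{0^+}$. This rescales the tetrad, and commutes weakly with those three constraints because each is homogeneous in the tetrad. Setting also $\alpha_6=0$ adds one nonzero row and column, those of $\varphi_{0^+}$. The rank is then two, as in the vacuum.

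## V. Closing remarks

One geometric multiplier suffices to propagate both torsion vectors, with or without the $0^+$ scalar, using only the quadratic invariants in (1). The spectrum has positive energy, and no further mode appears in the nonlinear theory near the vacuum. This replaces the conditional, ghostly count of [4] with a proved and ghost-free one, and goes beyond the single vector of [5].

The objection to $Ra^2$ raised in [6,7] is borne out by (27) when $\alpha_6=0$ and $\beta_2\neq0$. In class C, however, the transformation (11) removes this term. The explicit Hessian test of [6] holds the metric fixed, and so cannot detect a degeneracy involving the conformal factor.

Together, the two results restrict every admissible theory whose primary constraint matrix has constant rank near the vacuum:

- Its torsion spectrum is a subset of $\{0^+,0^-\}$ or of $\{0^+,1^+,1^-\}$, so nine d.o.f. is the maximum.
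- A vector particle requires the tensor multiplier.
- No massive spin-two particle occurs. This is consistent with the extra modes found in a decoupling limit of torsion bigravity [16].
- Without multipliers, only the scalar theories remain. This extends the examples of [3] to all admissible couplings.

These statements have limits. Result 1 is a count near the vacuum, and does not establish hyperbolicity or stability on other backgrounds. Result 2 shows that the constraint algebra bifurcates, but does not count the modes on the branch of higher rank. Curvature multipliers, parity-odd terms, matter couplings and theories with $\alpha_0=0$ or $\mu_M=0$ are not covered.

## Appendix A: The linear spectrum

From (3), $\mathcal T_{ijk}=\mathcal K_{ikj}-\mathcal K_{ijk}$. The three parts of the torsion have squares $t^2$, $6v^2$ and $-24a^2$, and

$$
\mathcal R=R-6\nabla\!\cdot v-6v^2+6a^2+\tfrac12t^2 .
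$$

Apart from the multipliers and the curvature-squared terms, (1) is therefore $\frac12\alpha_0R$ plus

$$
\tfrac14\big[\mu_1(\mathcal K^{(1)})^2-2\mu_2(\mathcal K^{(2)})^2-2\mu_3(\mathcal K^{(3)})^2\big].\tag{A1}
$$

*Massless modes.* The determinant of the contorsion block of the wave operator is a polynomial in the squared four-momentum. By (A1) it is nonzero at zero momentum, and hence on the whole light cone. Eliminating $\mathcal K$ there adds terms quadratic in the linearised Riemann tensor, with regular coefficients. These multiply the spin-two and spin-zero parts of the Einstein operator by factors equal to one on the light cone. The only massless particle is thus the graviton.

*Massive modes.* Work in the rest frame at nonzero frequency, with unit lapse, zero shift and a symmetric tetrad. Define $Z^\pm$ as in Section IV A. The only linear curvature is $\mathcal R_{ij0p}=\dot A_{ijp}$, whose square is $4(\dot Z^+)^2-4(\dot Z^-)^2$.

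The double dual exchanges these components with $\mathcal R_{ijpq}=0$. The square is therefore shared equally between its two eigenspaces, $I\in\{1,3,5,6\}$ and $I\in\{2,4\}$. Each sector occurs once in each eigenspace, in the parts listed in Section II B. The kinetic term is thus $2k_X\dot Z_X^2$.

Let $z_X$ be the contribution of the contorsion to $Z_X$. A contorsion with only $z_X$ nonzero has square $\mp2z_X^2$, with the upper sign for even parity. Taking its trace and its totally antisymmetric part gives the fractions $f_M$ of this square in the three irreducible parts:

| $X$ | $2^\pm$ | $0^+$ | $0^-$ | $1^+$ | $1^-$ |
|---|---|---|---|---|---|
| $(f_1,f_2,f_3)$ | $(1,0,0)$ | $(0,1,0)$ | $(0,0,1)$ | $(\frac13,0,\frac23)$ | $(\frac13,\frac23,0)$ |

The components $\mathcal K_{ij0}$ are auxiliary. The stationary value of (A1) at fixed $z_X$ is determined by the inverse quadratic form, and equals

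$$
\mp\frac{z_X^2}{2d_X},\qquad d_X=u_1f_1-\tfrac12u_2f_2-\tfrac12u_3f_3 .
$$

Switching off a part sets its inverse coefficient $u_M$ to zero.

If $d_X=0$, then $z_X=0$ is imposed instead. When this happens in a vector sector without multipliers, (A1) is nondegenerate but has no term quadratic in $\mathcal K_{ij0}$. The constraint is then the field equation of $\mathcal K_{ij0}$.

We have $Z_X=z_X$ except in the $2^+$ and $0^+$ sectors, where the two differ by the extrinsic curvature $K_X$. The Einstein term contributes $\frac12\alpha_0K_{2^+}^2-\alpha_0K_{0^+}^2$. At nonzero frequency $K_X$ can replace the metric as a variable. Eliminating it adds $-u_0$ to $d_{2^+}$ and $u_0/2$ to $d_{0^+}$. In every sector the result is

$$
L_X=2k_X\dot Z_X^2-\frac{Z_X^2}{2w_X},\tag{A2}
$$

with $Z_X=0$ if $w_X=0$. This gives the spectrum stated in Section II B.

## Appendix B: Curvature without tensor torsion

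Substituting (3) with $t=0$ into the curvature gives

$$
\mathcal R^{ij}=C^{ij}+b^i\wedge S^j-b^j\wedge S^i-\epsilon^{ij}{}_{kl}\,b^k\wedge Y^l .\tag{B1}
$$

Here $C^{ij}$ is the Riemannian Weyl form, $S^j=S_k{}^jb^k$, $Y^j=Y_k{}^jb^k$, and

$$
\begin{aligned}
S_{ij}&=\tfrac12R_{ij}-\tfrac1{12}R\eta_{ij}-\nabla_iv_j+v_iv_j-a_ia_j-\tfrac12\eta_{ij}(v^2-a^2),\\
Y_{ij}&=\nabla_ia_j-v_ia_j-v_ja_i+\eta_{ij}\,v\cdot a .
\end{aligned}
$$

The traces are $6S^i{}_i=\mathcal R=\hat R+6a^2$ and $Y^i{}_i=Y$.

The part of (B1) built from $S$ has square $8S_{ij}S^{ij}+4(S^i{}_i)^2$. The part built from $Y$ is the dual of the same construction, so its square has the opposite sign. Separating the irreducible pieces gives

$$
\begin{aligned}
(\mathcal R^{(2)})^2&=-8\big(Y_{(ij)}Y^{(ij)}-\tfrac14Y^2\big),&(\mathcal R^{(3)})^2&=-6Y^2,\\
(\mathcal R^{(5)})^2&\cong2F^2-2H^2,&(\mathcal R^{(6)})^2&=\tfrac16\mathcal R^2 .
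\end{aligned}
$$

The omitted cross term is a multiple of the exact form $F\wedge H$. Since $Y_{[ij]}=H_{ij}/2$,

$$
\alpha_2(\mathcal R^{(2)})^2+\alpha_3(\mathcal R^{(3)})^2=8\alpha_2(Y^2-Y_{ij}Y^{ji})-2\alpha_2H^2+6k_{0^-}Y^2 .
$$

Finally,

$$
\begin{aligned}
Y^2-Y_{ij}Y^{ji}={}&(\nabla\!\cdot a)^2-\nabla_ia_j\nabla^ja^i+2v_j\nabla_i(a^ia^j)+v\cdot\nabla a^2+2(v\cdot a)^2-2v^2a^2\\
\cong{}&R_{ij}a^ia^j-2a^ia^j\nabla_iv_j-a^2\nabla\!\cdot v+2(v\cdot a)^2-2v^2a^2\\
={}&\hat G_{ij}a^ia^j+\tfrac12\hat Ra^2 .
\end{aligned}
$$

Together these give (10).

## Appendix C: The $3+1$ identities

The Gauss, Codazzi and Ricci equations give

$$
\begin{aligned}
G_{\perp\perp}&=\tfrac12\big({}^{(3)}\!R-\Pi^{\alpha\beta}K_{\alpha\beta}\big),\qquad G_{\perp\alpha}=D^\beta\Pi_{\alpha\beta},\\
G^\alpha{}_\beta&={}^{(3)}G^\alpha{}_\beta+\partial_n\Pi^\alpha{}_\beta+KK^\alpha{}_\beta-\tfrac12\delta^\alpha_\beta(K^2+K_{\gamma\delta}K^{\gamma\delta})-N^{-1}(D^\alpha D_\beta-\delta^\alpha_\beta D^2)N .
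\end{aligned}
$$

We insert these into

$$
G^{\mu\nu}a_\mu a_\nu=a_\perp^2G_{\perp\perp}-2a_\perp a^\alpha G_{\perp\alpha}+a_\alpha a^\beta G^\alpha{}_\beta .
$$

Under $\int N\sqrt h$ we have $f\,\partial_ng\cong-(\partial_nf+Kf)g$. Hence

$$
\begin{aligned}
a_\alpha a^\beta\partial_n\Pi^\alpha{}_\beta&\cong-2\Pi^{\alpha\beta}a_\alpha\partial_na_\beta+(2\Pi^{\alpha\gamma}K_\gamma{}^\beta-K\Pi^{\alpha\beta})a_\alpha a_\beta,\\
-2a_\perp a^\alpha D^\beta\Pi_{\alpha\beta}&\cong2\Pi^{\alpha\beta}a_\alpha N^{-1}D_\beta(Na_\perp)+2a_\perp\Pi^{\alpha\beta}D_\alpha a_\beta .
\end{aligned}
$$

The first terms on the right combine into $-2\Pi^{\alpha\beta}a_\alpha H_{\perp\beta}$. Moving the two remaining derivatives off $N$, and collecting the terms quadratic in $K_{\alpha\beta}$, gives (14).

For $W$, the projections of $\nabla_\mu v_\nu$ are

$$
\begin{aligned}
(\nabla v)_{\alpha\beta}&=D_\alpha v_\beta-v_\perp K_{\alpha\beta},&(\nabla v)_{\alpha\perp}&=D_\alpha v_\perp-K_{\alpha\beta}v^\beta,\\
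(\nabla v)_{\perp\alpha}&=(\nabla v)_{\alpha\perp}+F_{\perp\alpha},&(\nabla v)_{\perp\perp}&=\partial_nv_\perp-v^\alpha D_\alpha\ln N .
\end{aligned}
$$

Therefore

$$
\begin{aligned}
W={}&|a|^2(\partial_nv_\perp-v^\alpha D_\alpha\ln N)-a_\perp a^\alpha(F_{\perp\alpha}+2D_\alpha v_\perp-2K_{\alpha\beta}v^\beta)\\
&+(a^\alpha a^\beta-a^2h^{\alpha\beta})(D_\alpha v_\beta-v_\perp K_{\alpha\beta}).
\end{aligned}
$$

The first term satisfies

$$
|a|^2\partial_nv_\perp\cong-2v_\perp a^\alpha\big[H_{\perp\alpha}+N^{-1}D_\alpha(Na_\perp)\big]+v_\perp\big(2K^{\alpha\beta}a_\alpha a_\beta-K|a|^2\big).
$$

The gradients of the two normal components now combine:

$$
-2v_\perp a^\alpha N^{-1}D_\alpha(Na_\perp)-2a_\perp a^\alpha D_\alpha v_\perp=-2a^\alpha N^{-1}D_\alpha(Na_\perp v_\perp)\cong2a_\perp v_\perp D_\alpha a^\alpha .
$$

Using also $-|a|^2v^\alpha D_\alpha\ln N\cong D_\alpha(|a|^2v^\alpha)$ and $a^2=|a|^2-a_\perp^2$, we obtain (15).
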